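\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bPic}{\mathbf{Pic}}
\newcommand{\Hilb}{\mathbf{Hilb}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Cor}[Lemma]{Corollary}
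\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Def}[Lemma]{Definition}
\theoremstyle{definition}
\newtheorem{Construction}[Lemma]{Construction}

\title{Line Bundles with Arbitrary Chern Classes\\ on a del Pezzo Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
On a maximal quaternion order on $\P^2$ ramified on two conics \cite{Ler}, or on a smooth quartic \cite{CK}, the line bundles with minimal second Chern class form a point or a genus two curve $C$. We treat all Chern classes, and all terminal quaternion orders ramified on a quartic. Up to twisting there is one Picard scheme in each dimension $n\geq0$. We show that it is irreducible and birational to $\Sym^nC$, and we give a product formula for the motives, and hence the Hodge numbers, of the smooth compactifications. For two conics, we also determine exactly when the Hilbert scheme is generically a projective bundle over the Picard scheme.
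\end{abstract}

We work over an algebraically closed field $k$ of characteristic zero, to which results stated over $\mathbb C$ transfer by the Lefschetz principle. Modules are coherent left modules. We write $\mathrm{ext}^i$ for $\dim\Ext^i$, and $\chi(E,F)=\sum(-1)^i\mathrm{ext}^i(E,F)$.

\section{Introduction}

A line bundle on a noncommutative surface has a second Chern class which is not determined by its first. Such a surface therefore has an infinite sequence of Picard schemes of growing dimension. The aim of this paper is to compute the whole sequence for a family of del Pezzo orders. The orders in question are terminal in the sense of \cite{CI05}, which in degree two means the following.

\begin{Def}\label{def}
A {\bf terminal quaternion order} on a smooth projective surface $X$ is a maximal order $B$ in a quaternion division algebra over $k(X)$ whose completion at each closed point has one of the forms
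\[M_2(R),\qquad\begin{pmatrix}R&R\\xR&R\end{pmatrix},\qquad R\langle{\bf a},{\bf b}\rangle/({\bf a}^2-x,\ {\bf b}^2-y,\ {\bf ab}+{\bf ba}),\]
where $R=k[[x,y]]$. The points of the last two kinds form the {\bf ramification curve}, which is nodal. A $B$-module has {\bf rank one} if it has rank four over $\OO_X$. It is a {\bf line bundle} if it is also locally projective.
\end{Def}

Let $A$ be such an order on $\P^2$, ramified on a quartic. For a rank one module $M$ put $n(M)=1-\chi(M,M)$. This integer determines the Chern classes of $M$ up to twisting by $\OO(1)$ (Lemma \ref{classes}). We study two kinds of moduli space:
\begin{itemize}
\item[(i)] the moduli space $\bPic_nA$ of line bundles with $n(M)=n$, which is open in the projective moduli space $\bM_n$ of torsion free rank one modules;
\item[(ii)] the Hilbert scheme $\Hilb_{d,n}A$ of left ideals $M\subset A$ with $n(M)=n$ and $c_1(A/M)=2dh$, where $h$ is the class of a line.
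\end{itemize}

Our starting point is Lerner's paper \cite{Ler} on the order ramified on two transverse smooth conics. There modules are regarded as sheaves on $Y=\P^1\times\P^1$, and in terms of Chern classes on $Y$ one has $n=1+\frac12(4c_2-c_1^2)$. So minimal $c_2$ means $n\in\{0,1\}$. Lerner shows that $\bPic_nA$ is nonempty exactly for $n\geq0$, and that $\bPic_0A$ is a point. His main theorem says that $\bPic_1A$ is a genus two curve, and that $\Hilb_{1,1}A$ is both a ruled surface over it and an $8:1$ cover of $\P^2$.

Chan and Kulkarni \cite{CK} had found the point and the genus two curve for a smooth quartic, and Shen \cite{Shen} has since embedded the derived category of their curve in that of the order. For general $n$, Hoffmann and Stuhler \cite{HS} constructed $\bM_n$, and Hoffmann and Reede \cite{HR} proved that it is smooth and that $\bPic_nA$ is dense in it. Chan and Lynch \cite{CL} counted the left ideals of finite colength, which belong to the boundary of $\bM_n$. We know of no earlier determination of the birational type or Betti numbers of $\bM_n$ beyond minimal $c_2$.

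We follow the strategy that Yoshioka \cite{Yos} used for rank two sheaves on $\P^2$: blow up a point, work along the ruling, and blow down again. The point we blow up lies on the quartic, so the fibres become orbifold lines of type $(2,2,2)$. We cross a sequence of walls formed by modules supported on fibres, each of which contributes an explicit factor. The commutative counterpart is Mozgovoy's formula for ruled surfaces \cite{Moz}. To blow down, we adapt the wall-crossing of Nakajima and Yoshioka \cite{NY}. The curve $C$ arises from the trigonal construction \cite{Rec,Don}.

Let $\LL$ be the class of the affine line, let $\mathcal R=K_0(\mathrm{Var}_k)[\LL^{-1},(\LL^i-1)^{-1}:i\geq1]$, and let $\zeta_C(t)=\sum_a[\Sym^aC]t^a$.

\begin{Thm}\label{main}
Let $A$ be a terminal quaternion order on $\P^2$ ramified on a quartic. There is a smooth projective curve $C$ of genus two with the following properties.
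\begin{enumerate}
\item $\bM_n$ is empty for $n<0$. For every $n\geq0$ it is smooth, projective and irreducible, and both $\bM_n$ and $\bPic_nA$ are birational to $\Sym^nC$.
\item In $\mathcal R[[q]]$ we have
\[\sum_{n\geq0}[\bM_n]q^n=\prod_{i\geq1}\frac{\zeta_C(\LL^{i-1}q^{2i-1})\,(1-\LL^iq^{2i})}{(1-\LL^{2i-1}q^{4i})(1-\LL^{2i}q^{4i})^2(1-\LL^{2i+1}q^{4i})}.\]
\end{enumerate}
For Lerner's order, ramified on the conics with symmetric matrices $Q$ and $Q'$, the curve $C$ is $y^2=\det(\xi^2Q+\eta^2Q')$.
\end{Thm}

In particular $\bM_1\simeq C$ and $\bM_2\simeq\Jac C$, and all Hodge numbers of all $\bM_n$ are determined (Corollary \ref{cor}). Lerner's ruled surface is the case $d=n=1$ of the following pattern.

\begin{Thm}\label{hilb}
Let $A$ be Lerner's order, and let $d\geq1$ and $n\geq0$ have the same parity. The map $\Hilb_{d,n}A\to\bM_n$ is surjective if and only if $n\leq d(d+2)$. In that case it is a Zariski locally trivial $\P^{(d(d+2)-n)/2}$-bundle over a dense open set.
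\end{Thm}

Along the way we prove the analogue of Theorem \ref{main} for half-ruled orders over a curve of any genus (Theorem \ref{ruled}). The method does not reach the del Pezzo orders ramified on a quintic, or with index three on a quartic, because their canonical class has degree zero on the fibres after the blow-up.

\subsection{Outline of the rest of the paper}
Section \ref{prelim} contains Riemann--Roch and the construction of the blow-up. In Section \ref{curves} we classify the stable modules on the fibres and on the exceptional curve, and identify $C$. Section \ref{walls} carries out the wall-crossing. Theorem \ref{main} is proved in Section \ref{link}, and Theorem \ref{hilb} in Section \ref{hilbsec}.

\section{Preliminaries}\label{prelim}

\subsection{Orders on surfaces}
Let $B$ be a terminal quaternion order on $X$ with ramification curve $D$. Locally $B$ has global dimension two \cite[Proposition 2.8]{CI05}, and a module is locally projective if and only if it is locally free over $\OO_X$.

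There is one simple module at each point off $D$ and at each node. At a smooth point of $D$ there are two, both one dimensional. They form a double cover $\widetilde D\to D$, branched on both branches of each node. By maximality this cover is irreducible over each component of $D$.

At the generic point of any curve there is a single simple module, of dimension two over the residue field by Tsen's theorem. So a torsion module $T$ has $c_1(T)=2\beta(T)$ for an effective divisor $\beta(T)$.

\subsection{The canonical bimodule and Riemann--Roch}
Let $\omega$ denote the tensor product with the invertible bimodule $\mathcal Hom_X(B,\omega_X)$. Serre duality \cite[Theorem 1.58]{Ree} states that
\[\Ext^i(E,F)\simeq\Ext^{2-i}(F,\omega E)^*.\]
By a {\bf class} we mean an element of $K_0(B)$ modulo the kernel of $\chi$. Put $K=K_X+\frac12D$, and write $\ch(E)/\ch(B)=(r,\delta,\epsilon)$, with $\delta$ taken up to numerical equivalence.

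\begin{Lemma}\label{RR}
If $E$ and $E'$ have invariants $(r,\delta,\epsilon)$ and $(r',\delta',\epsilon')$, then
\[\chi(E,E')=rr'\chi(B)-2K\cdot(r\delta'-r'\delta)+4(r\epsilon'+r'\epsilon-\delta\cdot\delta').\]
Moreover $\delta(\omega E)=\delta+rK$.
\end{Lemma}
\begin{proof}
The two simple modules at a smooth point of $D$ lie in a connected flat family, so they have the same class. At every other point of $X$, closed or not, there is only one simple module. By d\'evissage, $E$ therefore has the class of $B\otimes\alpha$ for some $\alpha\in K_0(X)_{\mathbb Q}$. Then $\ch\alpha=(r,\delta,\epsilon)$ and $\chi(E,E')=\chi_X(\alpha,E')$.

The discriminant of the trace form vanishes to order two along $D$, so $c_1(B)=-D$ and $\ch(B)\td(X)=(4,-2K,\chi(B))$. The formula now follows from Riemann--Roch on $X$. The last claim holds because $c_1(\omega B)=c_1(B)+4K$.
\end{proof}

Let $\pt$ be the class of a one dimensional module. For a rank one class $v$ put $n(v)=1-\chi(v,v)$. For torsion modules $T,T'$ with $\beta(T)=\beta$ and $\beta(T')=\beta'$, the lemma gives
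\begin{equation}\label{euler}
\begin{aligned}
\chi(v,T)&=\chi(T)-2\delta(v)\cdot\beta,&\qquad\chi(T,T')&=-\beta\cdot\beta',\\
\chi(T,v)&=\chi(v,T)+2K\cdot\beta,&n(v-T)&=n(v)+\chi(v,T)+\chi(T,v)+\beta^2.
\end{aligned}
\end{equation}
In particular $n(v-\pt)=n(v)+2$.

Torsion free modules of class $v$ have a projective moduli scheme $\bM_B(v)$ \cite[Theorem 2.4]{HS}. A nonzero map between torsion free rank one modules is injective. Hence $\End E=k$. If $K$ is negative on some nef divisor, as it always will be, then also $\Hom(E,\omega E)=0$. So $\bM_B(v)$ is empty or smooth of pure dimension $n(v)$. Since $\chi(\pt,v)=1$, the argument of \cite[Section 4.6]{HL} provides a universal family.

\subsection{The orders we wish to study}
From now on $A$ is a terminal quaternion order on $Z=\P^2$ ramified on a quartic $D_0$, so that $K=-h$. No component of $D_0$ is a line, since a double cover of a line cannot have three branch points.

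Lerner's order is $\OO_Y\oplus\OO_Y(-1,-1)_\sigma$, where $Y\to Z$ is the double cover branched on $Q=0$ and $\sigma$ is its involution. On $Z$ it is $\OO\oplus\OO(-1){\bf a}\oplus\OO(-1){\bf b}\oplus\OO(-2){\bf ab}$, with ${\bf a}^2=Q$, ${\bf b}^2=Q'$ and ${\bf ab}=-{\bf ba}$. It is thus of the type in Definition \ref{def}.

\begin{Lemma}\label{classes}
The function $n$ is a bijection from the rank one classes of $A$, modulo twisting by $\OO(1)$, to $\Z$. For Lerner's order, $n=1+\frac12(4c_2-c_1^2)$ with Chern classes taken on $Y$.
\end{Lemma}
\begin{proof}
We have $\delta\in\frac12\Z h$, and twisting adds $h$ to $\delta$ and preserves $n$. Classes with the same $\delta$ differ by an integer multiple of $\pt$. By (\ref{euler}), subtracting a torsion module with $\beta=h$ changes the parity of both $2\delta$ and $n$. This proves the first claim.

Both sides of the formula are invariant under twisting and increase by two when $\pt$ is subtracted. Both equal $0$ on $A$ and $1$ on $A\otimes_Y\OO_Y(-1,0)=\OO_Y(-1,0)\oplus\OO_Y(-1,-2)$.
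\end{proof}

We call a terminal quaternion order on a geometrically ruled surface $\rho:S\to\Gamma$ {\bf half-ruled} if $D\cdot F=3$, where $F$ is a fibre. Then $K\cdot F=-\frac12$.

\begin{Construction}\label{blowup}
Let $\pi:S\to Z$ be the blow-up of a general point $p$ on a component of $D_0$. Let $e$ be the exceptional curve, $D$ the strict transform of $D_0$, and $\rho:S\to\P^1$ the projection from $p$. At the generic point of $e$, the order $\pi^*A$ is hereditary and lies in two maximal orders. Choosing one gives a maximal order $B\supset\pi^*A$ which agrees with $A$ away from $e$. Over the completion at $p$ we may take
\[A=\begin{pmatrix}R&R\\xR&R\end{pmatrix},\qquad B=\begin{pmatrix}\OO&\OO\\\OO(-D)&\OO\end{pmatrix}.\]
Thus $B$ is half-ruled with ramification curve $D$, and $K\cdot e=-\frac12$. As $\OO(-D)=x\OO(e)$, we have $R\pi_*B=A$. The two simple $B$-modules at $e\cap D$ push forward to the two simple $A$-modules at $p$.
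\end{Construction}

\subsection{Counting modules}
We use the following standard facts \cite{Joy,Bri12}. A constructible substack of finite type of the stack of modules has a class in $\mathcal R$. Classes are additive, and they are preserved by morphisms that induce equivalences on groupoids of $k$-points.

Let $\mathcal X$ and $\mathcal Y$ be such stacks, consisting of modules of classes $x$ and $y$, and suppose $\Ext^2(E'',E')=0$ for all $E'\in\mathcal X$ and $E''\in\mathcal Y$. The stack of extensions $0\to E'\to E\to E''\to0$ has fibres $[\Ext^1/\Hom]$ over $\mathcal X\times\mathcal Y$. Its class and dimension are
\begin{equation}\label{extstack}
\LL^{-\chi(y,x)}[\mathcal X][\mathcal Y]\qquad\text{and}\qquad\dim\mathcal X+\dim\mathcal Y-\chi(y,x).
\end{equation}

For a smooth projective connected curve $C$, let $\Tors_a(C)$ be the stack of sheaves of length $a$. It is irreducible of dimension zero. Put $G_C(t)=\sum_a[\Tors_a(C)]t^a$. Counting sheaves equipped with a section, according to the image of the section, gives
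\begin{equation}\label{tors}
G_C(\LL t)=\zeta_C(t)G_C(t).
\end{equation}

\section{Modules Supported on Curves}\label{curves}

In this section we find the modules that will form the walls. They have $\beta(T)=m(T)F$ or $\beta(T)=m(T)e$. Stability of such a pure module refers to the slope $\chi(T)/m(T)$, and agrees with Simpson's stability for any polarisation.

\subsection{Modules on the fibres}
Let $B$ be any half-ruled order. A module is {\bf vertical} if it is supported on finitely many fibres. Fix a rank one class $v$. The {\bf index} of a vertical module with $m(T)>0$ is
\[j(T)=1-2\chi(v,T)/m(T).\]
It is a decreasing function of the slope, and depends on $v$ only through $\delta(v)\cdot F$. By (\ref{euler}) and Serre duality,
\begin{equation}\label{index}
\chi(v,T)=\tfrac12m(1-j),\quad\chi(T,v)=-\tfrac12m(1+j),\quad\chi(T,T')=0,\quad j(\omega T)=j+2.
\end{equation}
If $E$ is a class of rank $r>0$, then $E|_F:=E-E(-F)$ has $m=2r$, and Lemma \ref{RR} gives $\chi(E,E|_F)=r^2$. So $v|_F$ has index $0$, and for every vertical $T$,
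\begin{equation}\label{general}
\chi(E,T)=\tfrac12\,r\,m(T)\bigl(1+j(E|_F)-j(T)\bigr).
\end{equation}

Let $\cW_j$ be the category of semistable vertical modules of index $j$. For $j\in\Z$, put $m_j=1$ if $j$ is odd and $m_j=2$ if $j$ is even.

\begin{Prop}\label{vertical}
Every stable vertical module has integral index $j$ and $m=m_j$. Those of index $j$ form a smooth irreducible projective curve $C_j$, and $\cW_j$ is equivalent to the category of finite length sheaves on $C_j$. For even $j$ we have $C_j\simeq\Gamma$. For odd $j$, the $C_j$ are all isomorphic to one curve $C$ of degree four over $\Gamma$. Finally, there is a line bundle $P$ on $B$ whose restriction to every fibre is stable of index $0$.
\end{Prop}
\begin{proof}
A stable vertical module has only scalar endomorphisms, so it is scheme-theoretically supported on one fibre. If $T,T'$ are stable of the same index, then $\Ext^2(T,T')=\Hom(T',\omega T)^*=0$. Hence
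\begin{equation}\label{orth}
\mathrm{ext}^1(T,T')=\hom(T,T').
\end{equation}

For $j\in\Z$ let $C_j$ be the projective moduli scheme of semistable vertical modules with index $j$ and $m=m_j$ \cite[Theorem 4.7]{Sim}. By (\ref{index}), a module with $m=1$ has odd index. So all these semistable modules are stable, and $C_j$ is a smooth curve by (\ref{orth}). It maps to $\Gamma$, and by Tsen's theorem it carries a universal family $\cU$, supported on $C_j\times_\Gamma S$.

Let $F$ be a fibre transverse to $D$. Then $B|_F$ is a hereditary order, whose modules are the sheaves on the weighted projective line of type $(2,2,2)$ \cite{CI04}. Under this equivalence $m$ is the rank, and $\chi$ is twice the degree plus a fixed multiple of the rank. The stable bundles on this weighted line are four line bundles of each slope in $\frac12\Z$, and one rank two bundle of each slope in $\frac14+\frac12\Z$ \cite[Section 5]{GL}. The former have odd index, and so the latter have even index. Therefore the union $C_j'$ of the components of $C_j$ that dominate $\Gamma$ has degree four over $\Gamma$ for odd $j$, and degree one for even $j$.

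Let $P_j$ be the pushforward of $\cU|_{C_j'}$ to $S$. It is flat over $\Gamma$, and its restriction to any fibre is an iterated extension of modules $\cU_c$ with $c\in C'_j$. So $P_j$ is locally free with semistable restrictions of index $j$. We take $P=P_0$.

Now let $T$ be any stable vertical module, say on the fibre $F$, and let $j=\lfloor j(T)\rfloor$. By (\ref{general}) we have $\chi(P_j,T)>0$, while $\Ext^2(P_j,T)=0$. So there is a nonzero map $P_j|_F\to T$. Semistability forces $j(T)=j$, and then $T\simeq\cU_c$ for some $c\in C_j'$. This proves the first claim and shows that $C_j=C_j'$.

The functor $\omega$ identifies $C_j$ with $C_{j+2}$. Suppose $j$ is odd and a component of $C_j$ has degree $b$ over $\Gamma$. The pushforward $E$ of $\cU$ from this component has rank $b/2$, so $\chi(E,\cU_c)=b/4$ by (\ref{general}). Hence $b=4$, and $C_j$ is irreducible.

Finally, $\cU$ defines an exact functor from finite length sheaves on $C_j$ to $\cW_j$. It is bijective on simple objects, and by (\ref{orth}) it is bijective on $\Hom$ and $\Ext^1$ between them. Since $\Ext^2$ vanishes on $C_j$, it is an equivalence by induction on length.
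\end{proof}

We write $t_j$ for the class of a stable module of index $j$. The equivalence is defined in families, so the stack $\cW_j(a)$ of objects of class $at_j$ has the same class in $\mathcal R$ as $\Tors_a(C_j)$.

\begin{Prop}\label{genus}
For the order $B$ of Construction \ref{blowup}, the curve $C$ has genus two. If $A$ is Lerner's order, then $C$ is the curve $y^2=\det(\xi^2Q+\eta^2Q')$.
\end{Prop}
\begin{proof}
Let $F$ meet $D$ transversally in $x_1,x_2,x_3$. A line bundle on the weighted line has a unique simple quotient at each $x_i$, so it determines a lift of $\{x_1,x_2,x_3\}$ to $\widetilde D$. The four line bundles of a given degree differ by the orbifold divisors $x_i-x_{i'}$. They therefore give four lifts, any two of which differ at exactly two points.

As $p$ is general, every other fibre is simply tangent to $D$ or passes through a node transversally to both branches. Say there are $\tau$ fibres of the first kind and $\nu$ of the second. Since $p_a(D)=3$, Hurwitz's formula gives $\tau+2\nu=10$.

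Monodromy around a tangent fibre exchanges two of the $x_i$, and acts on the four lifts as a transposition. Monodromy around a nodal fibre changes the lifts of two of the $x_i$, and acts as a double transposition. So $2g(C)-2=-8+10$.

For Lerner's order, take $p$ on $Q'=0$ and fix a square root of $Q(p)$. Consider the pairs $((\xi:\eta),l)$, where $l$ is a line through $p$ tangent to the conic $\xi^2Q+\eta^2Q'$. The discriminant of the two tangents from $p$ is $\xi^2Q(p)\det(\xi^2Q+\eta^2Q')$, up to a constant. So these pairs form a curve birational to the one in the statement. That curve has genus two, because $Q$ and $Q'$ are smooth and transverse.

For a general pair, $(\xi{\bf a}+\eta{\bf b})^2=\lambda^2$ on $l$ for a unique linear form $\lambda$ with $\lambda(p)=\xi\sqrt{Q(p)}$. Let $F$ be the strict transform of $l$. The element $\xi{\bf a}+\eta{\bf b}-\lambda$ has reduced norm zero. So the quotient of $B|_F$ by the left ideal it generates, modulo finite length torsion, has $m=1$. This defines a nonconstant map between curves of genus two, which must be an isomorphism.
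\end{proof}

\subsection{Modules on the exceptional curve}
Let $B$ be as in Construction \ref{blowup}. If $T$ is stable and supported on $e$, then $T(-e)$ is stable of larger slope. So the map $T(-e)\to T$ is zero, and $T$ is a $B|_e$-module.

The order $B|_e$ is hereditary with one ramification point, so its vector bundles are sums of line bundles. There is one line bundle $s_j$ with $\chi(s_j)=-j$ for each $j\in\Z$. They satisfy $s_{j+1}\subset s_j$, and $s_0=\OO_e(-1)^{\oplus2}$ as a sheaf. In particular $R\pi_*s_0=0$.

By (\ref{euler}) and Serre duality we have $\chi(s_i,s_j)=1$ and $\omega s_j=s_{j+1}$. Hence $\Ext^2(s_j,s_j)=\Ext^1(s_j,s_j)=0$, and the semistable modules on $e$ are the $s_j^{\oplus a}$.

For a rank one class $v$ put $\ell=\ell(v)=-\chi(v,s_0)$. Then
\begin{equation}\label{exc}
\begin{aligned}
\chi(v,s_j)&=-j-\ell,&\qquad\ell(v-s_j)&=\ell+1,\\
\chi(s_j,v)&=-j-\ell-1,&n(v-s_j)&=n(v)-2(j+\ell+1).
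\end{aligned}
\end{equation}

\section{The Moduli Space of $B$-Line Bundles}\label{walls}

In this section we cross walls in two situations, which can be treated together.
\begin{itemize}
\item[] \emph{Case 1.} $B$ is any half-ruled order. Let $\cV$ be the category of vertical modules, let $\cC$ be the set of rank one classes with a fixed value of $\delta\cdot F$, and put $j_0=0$.
\item[] \emph{Case 2.} $B$ is as in Construction \ref{blowup}. Let $\cV$ be the category of modules supported on $e$, let $\cC$ be the set of rank one classes with $\ell\geq0$, and put $j_0=-1$. Here $t_j$ is the class of $s_j$, and $\cW_j$ consists of the modules $s_j^{\oplus a}$, which we say have index $j$.
\end{itemize}
In both cases the $\cW_j$, for $j\in\Z$, are the categories of semistable objects of $\cV$. The slope decreases with $j$, and $\omega$ raises the index. By (\ref{index}) and (\ref{exc}), if $v\in\cC$ and $j>j_0$, then $v-t_j\in\cC$ and $n(v-t_j)<n(v)$. Moreover $n(v-t_j)\to-\infty$ as $j\to\infty$.

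\subsection{Crossing a wall}

\begin{Def}
For $v\in\cC$ and $j\geq j_0$, let $\cM_j(v)$ consist of the modules $E$ of class $v$ such that:
\begin{itemize}
\item[(a)] the torsion submodule of $E$ lies in $\cV$, has no nonzero submodule of finite length, and has Harder--Narasimhan factors of index $>j$;
\item[(b)] $\Hom(E,W)=0$ for all $W\in\cW_i$ with $i>j$.
\end{itemize}
Define $\cN_j(v)$ in the same way, but with ``index $\geq j$'' in (a).
\end{Def}

\begin{Prop}\label{wall}
Let $v\in\cC$.
\begin{enumerate}
\item If $E\in\cM_j(v)$, then $\End E=k$ and $\Ext^2(E,E)=0$. In particular $n(v)\geq0$.
\item For $j>j_0$, the condition $E\in\cN_j(v)$ is equivalent to the existence of either one of the exact sequences
\begin{gather*}
0\to W'\to E\to E'\to0,\qquad W'\in\cW_j,\quad E'\in\cM_j(v-W'),\\
0\to E''\to E\to W''\to0,\qquad W''\in\cW_j,\quad E''\in\cM_{j-1}(v-W'').
\end{gather*}
Both sequences are unique.
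\item $\cM_j(v)$ is constructible and of finite type. For $j\gg0$ it is the stack of torsion free modules of class $v$.
\item For $j>j_0$, writing $w=at_j$, we have
\begin{equation}\label{wc}
\sum_{a\geq0}\LL^{-\chi(v-w,w)}[\cW_j(a)][\cM_j(v-w)]=\sum_{a\geq0}\LL^{-\chi(w,v-w)}[\cW_j(a)][\cM_{j-1}(v-w)].
\end{equation}
If $\chi(v-w,w)<0$ for all $a\geq1$, then $\cM_j(v)$ and $\cM_{j-1}(v)$ agree outside a locus of dimension less than $n(v)-1$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) By (a) and (b), $E$ has no nonzero map to the torsion of $E$ or of $\omega E$. Let $\bar E$ be $E$ modulo torsion. Then $\End E$ embeds in $\End\bar E=k$, and $\Hom(E,\omega E)$ embeds in $\Hom(\bar E,\omega\bar E)=0$. It follows that $n(v)=\mathrm{ext}^1(E,E)$.

(2) The conditions defining $\cN_j$ are preserved by extensions, so either sequence implies $E\in\cN_j(v)$. Uniqueness follows from $\Hom(\cW_j,E')=0=\Hom(E'',\cW_j)$.

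Now let $E\in\cN_j(v)$. For the first sequence, take $W'$ to be the index $j$ step of the Harder--Narasimhan filtration of the torsion. With (1), this shows that $n\geq0$ on $\cN_j$.

If $E\notin\cM_{j-1}(v)$, there is a nonzero map from $E$ to a stable $T\in\cW_j$. It is surjective by (b), since a proper submodule of $T$ has smaller slope. Its kernel $E_1$ satisfies (a) for $\cN_j$. Suppose $E_1$ violated (b). Then it would have a nonzero quotient $W\in\cW_i$ with $i>j$. So $E$ would have a quotient which is an extension of $T$ by $W$, and the last Harder--Narasimhan factor of that quotient would violate (b) for $E$. Hence $E_1\in\cN_j(v-t_j)$.

We repeat this step. Since $n$ decreases each time and stays nonnegative, the process stops, and it yields the second sequence.

(3) If $n(v-t_j)<0$, then $\cM_j(v)=\cN_j(v)=\cM_{j-1}(v)$ by (1) and (2). So $\cM_j(v)$ is independent of $j\gg0$, and its members are then torsion free by (a).

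Conversely, let $E$ be torsion free, and choose an ample $H$ such that the sheaf $E(H)$ is globally generated. A stable quotient $T\in\cV$ of $E$ is a sheaf on a smooth rational curve, with $T(H)$ globally generated. Its slope is therefore bounded below, and (b) holds for $j\gg0$.

For $j\gg0$ the stack is thus of finite type by \cite{HS}. The remaining claim follows from (2), by induction on $n(v)$ and descending induction on $j$.

(4) We have $\Ext^2(E',W')=\Hom(W',\omega E')^*=0$ by (a), and $\Ext^2(W'',E'')=\Hom(E'',\omega W'')^*=0$ by (b). By (2) and (\ref{extstack}), both sides of (\ref{wc}) equal $[\cN_j(v)]$.

The stacks $\cM_j(v-w)$, $\cM_{j-1}(v-w)$ and $\cW_j(a)$ consist of modules with $\Ext^2(E,E)=0$, so each has dimension at most $-\chi(E,E)$. By (\ref{extstack}), the $a$-th strata on the left and on the right have dimensions at most
\[n(v)-1+\chi(w,v-w)\qquad\text{and}\qquad n(v)-1+\chi(v-w,w).\]
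The first number is the smaller one, by (\ref{euler}). The strata with $a=0$ are $\cM_j(v)$ and $\cM_{j-1}(v)$, so the claim follows.
\end{proof}

\subsection{Case 1: the fibres}
Let $g$ be the genus of $\Gamma$, and let $P$ be the line bundle of Proposition \ref{vertical}. We begin with the first chamber.

\begin{Lemma}\label{first}
$\cM_0(v)$ is empty unless $n(v)=g$. If $n(v)=g$, it consists of the modules $P\otimes\rho^*N$, where $N$ runs over the line bundles of one fixed degree on $\Gamma$.
\end{Lemma}
\begin{proof}
Let $E\in\cM_0(v)$, let $F$ be any fibre, and let $T$ be the kernel of $E(-F)\to E$. The additive function $\theta=2\chi(v,-)-m$ on $\cV$ equals $-mj$ when $m>0$, and is positive on nonzero modules of finite length.

By (b), $\theta(E\otimes\OO_F)\geq0$, with equality only if $E\otimes\OO_F\in\cW_0$. By (a), $\theta(T)\leq0$, with equality only if $T=0$. But $\theta(E\otimes\OO_F)-\theta(T)=\theta(v|_F)=0$. So $E$ is torsion free and $E|_F\simeq P|_F$ for every $F$.

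Now $\hom(P,P|_F)=1=\chi(P,P|_F)$ and $\Ext^2(P,P|_F)=0$, so $\Ext^1(P,P|_F)=0$. By base change, $N=R\rho_*\mathcal Hom_B(P,E)$ is a line bundle, and $P\otimes\rho^*N\to E$ is an isomorphism. Taking $E=P$ shows that $\chi(P,P)=\chi(\OO_\Gamma)$, that is, $n(P)=g$. Conversely, every $P\otimes\rho^*N$ satisfies (a) and (b).

It remains to see that each $v\in\cC$ with $n(v)=g$ occurs. As $P|_F$ has index $0$, we have $\delta(P)\cdot F=\delta(v)\cdot F$. So $v-P$ is an integer combination of $t_1$ and $\pt=t_0-2t_1$. Writing $v=P+at_0+bt_1$, we find $n(v)=g+b$. When $b=0$, this is the class of $P\otimes\rho^*N$ with $\deg N=a$.
\end{proof}

\begin{Thm}\label{ruled}
Let $B$ be a half-ruled order over a curve $\Gamma$ of genus $g$, and let $v$ be a rank one class with $n(v)=g+n$. If $n<0$, then $\bM_B(v)$ is empty. If $n\geq0$, it is irreducible and birational to $\Jac\Gamma\times\Sym^nC$, and its general point is a line bundle. Its class is $[\Jac\Gamma]$ times the coefficient of $q^n$ in
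\[\Xi(q)=\prod_{i\geq1}\zeta_C(\LL^{i-1}q^{2i-1})\,\zeta_\Gamma(\LL^{2i-1}q^{4i})\,\zeta_\Gamma(\LL^{2i}q^{4i}).\]
\end{Thm}
\begin{proof}
Let $j\geq1$, $m=m_j$ and $w=at_j$. By (\ref{index}) we have $n(v-w)=n(v)-amj$, and the exponents of $\LL$ in (\ref{wc}) are $am(j-1)/2$ and $am(j+1)/2$.

By Lemma \ref{first} and induction using (\ref{wc}), the class $[\cM_j(v)]$ depends only on $n$ and vanishes for $n<0$. Let $\Xi_j(q)$ be the generating series of the classes $(\LL-1)[\cM_j(v)]$. Then $\Xi_0=[\Jac\Gamma]$, and (\ref{wc}) reads
\[G_{C_j}(\LL^{m(j-1)/2}q^{mj})\,\Xi_j=G_{C_j}(\LL^{m(j+1)/2}q^{mj})\,\Xi_{j-1}.\]
Applying (\ref{tors}) once or twice gives
\[\Xi_{2i-1}=\zeta_C(\LL^{i-1}q^{2i-1})\,\Xi_{2i-2},\qquad\Xi_{2i}=\zeta_\Gamma(\LL^{2i-1}q^{4i})\,\zeta_\Gamma(\LL^{2i}q^{4i})\,\Xi_{2i-1}.\]
For $j\gg0$ we have $(\LL-1)[\cM_j(v)]=[\bM_B(v)]$, since there is a universal family. This proves the formula, and also emptiness for $n<0$.

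Now let $n\geq0$. For $j\geq2$ and $a\geq1$ we have $\chi(v-w,w)<0$. So the stack of torsion free modules agrees with $\cM_1(v)$ outside dimension less than $g+n-1$.

By Proposition \ref{wall}(2) and Lemma \ref{first}, each $E\in\cM_1(v)$ is uniquely an extension
\[0\to P'\to E\to W\to0,\]
with $P'=P\otimes\rho^*N$ and $W\in\cW_1(n)$. By (\ref{extstack}), outside a locus of dimension less than $g+n-1$ we have $W=\bigoplus_{i=1}^n\cU_{c_i}$, where the points $c_i\in C$ lie over distinct fibres $F_i$.

Each space $\Ext^1(\cU_{c_i},P')=\Hom(\cU_{c_i},P'(F_i)|_{F_i})$ is one dimensional, since $\chi(t_1,P')=-1$ and the other Ext groups vanish. If a component of the extension class is zero, then $\cU_{c_i}\subset E$, contrary to (a). So all components are nonzero, and $E$ is the preimage of $\bigoplus\cU_{c_i}$ in $P'(\sum F_i)$.

Conversely, consider this preimage for any such $N$ and $c_i$. The saturation of $\cU_{c_i}$ in $P'(F_i)|_{F_i}$ has odd index at most $1$, and this index is positive by stability. So $\cU_{c_i}$ is already saturated. The preimage is therefore the kernel of a surjection from a locally free sheaf to a pure one dimensional sheaf, and hence a line bundle.

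We obtain an injective morphism from a dense open subset of $\Jac\Gamma\times\Sym^nC$ to $\bM_B(v)$. The complement of its image has dimension less than $g+n$. As $\bM_B(v)$ is smooth of pure dimension $g+n$, the theorem follows.
\end{proof}

\subsection{Case 2: the exceptional curve}
Now $\Gamma=\P^1$, so that $[\bM_B(v)]$ is the coefficient of $q^{n(v)}$ in $\Xi(q)$ for every rank one class $v$.

\begin{Prop}\label{blowformula}
Let $\ell(v)=\ell\geq0$ and $j\geq-1$. Then $(\LL-1)[\cM_j(v)]$ is the coefficient of $q^{n(v)}$ in
\[\Xi(q)\prod_{i>j+\ell+1}(1-\LL^iq^{2i}).\]
Moreover, $\cM_j(v)$ agrees with the stack of torsion free modules outside a locus of dimension less than $n(v)-1$.
\end{Prop}
\begin{proof}
Let $j\geq0$ and $w=as_j$. By (\ref{exc}), the exponents in (\ref{wc}) are $a(j+\ell+a)$ and $a(j+\ell+a+1)$. They are positive for $a\geq1$, which gives the last claim.

Put $f_j(v)=(\LL-1)[\cM_j(v)]$. On functions on $\cC$ that vanish for $n<0$, define a locally finite operator $U$ by
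\[(Uf)(v)=\LL^{j+\ell(v)+1}f(v-s_j).\]
Then $(U^af)(v)=\LL^{a(j+\ell)+a(a+1)/2}f(v-as_j)$. Also $\cW_j(a)=B\mathrm{GL}_a$, and $[\mathrm{GL}_a]=\LL^{a(a-1)/2}\prod_{i=1}^a(\LL^i-1)$. So (\ref{wc}) says that
\[H(U)f_j=H(\LL U)f_{j-1},\qquad\text{where }H(U)=\sum_{a\geq0}\frac{U^a}{\prod_{i=1}^a(\LL^i-1)}.\]
Comparing coefficients shows that $H(\LL U)=(1+U)H(U)$. Therefore
\[f_j(v)=f_{j-1}(v)+\LL^{j+\ell+1}f_{j-1}(v-s_j).\]

The coefficients in the statement satisfy the same recursion, because $v-s_j$ has invariants $\ell+1$ and $n(v)-2(j+\ell+1)$. They vanish for $n(v)<0$, and by Theorem \ref{ruled} they equal $f_j(v)$ for $j\gg0$. Induction on $n(v)$, and descending induction on $j$, finish the proof.
\end{proof}

\section{The Link}\label{link}

In this section we identify $\bM_n$ with a chamber of Case 2. For an $A$-module $M$, write $\pi^*M=B\otimes_{\pi^{-1}A}\pi^{-1}M$. The functor $L\pi^*$ is left adjoint to $R\pi_*$, and $R\pi_*L\pi^*=\mathrm{id}$ since $R\pi_*B=A$. So a rank one class $u$ of $A$ gives a class $v=L\pi^*u$ of $B$, with $n(v)=n(u)$ and $\ell(v)=0$. The next argument is of a kind familiar from perverse coherent sheaves \cite{Bri02,NY}.

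\begin{Prop}\label{pullback}
The functor $\pi^*$ takes flat families of torsion free $A$-modules of class $u$ to flat families in $\cM_{-1}(v)$, and is an equivalence on groupoids of $k$-points. If $\pi^*M$ is a line bundle, then so is $M$.
\end{Prop}
\begin{proof}
Locally, a torsion free $M$ has a projective resolution of length one. Its pullback remains exact, since a generically injective map of locally free sheaves is injective. So $E=L\pi^*M$ is a module with no nonzero submodule of finite length, and its formation preserves flat families. It is torsion free away from $e$.

By adjunction, $\RHom(E,s_0)=0$. Since $s_i\subset s_0$ for $i\geq0$, condition (b) holds. Next, $\Hom(s_{-1},E)=\Ext^2(E,s_0)^*=0$. Since $s_{-1}\subset s_i$ for $i\leq-1$, condition (a) holds too. The functor is fully faithful because $\pi_*\pi^*M=M$.

Conversely, let $E\in\cM_{-1}(v)$. Then $\Hom(E,s_0)=0$, $\Ext^2(E,s_0)=\Hom(s_{-1},E)^*=0$ and $\chi(E,s_0)=0$. Hence $\RHom(E,s_0)=0$. Let $J$ be the cone of $L\pi^*R\pi_*E\to E$, so that $R\pi_*J=0$ and $\RHom(J,s_0)=0$.

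The fibres of $\pi$ have dimension at most one, so $R\pi_*$ kills each cohomology module of $J$. Such a module is supported on $e$ and has $H^0=H^1=0$. It is therefore semistable of slope zero, that is, a sum of copies of $s_0$. Hence $\RHom(J,J)=0$ and $J=0$.

Taking top cohomology gives $\pi^*R^1\pi_*E=0$. Every simple $A$-module at $p$ is the pushforward of a simple $B$-module, so $R^1\pi_*E=0$ by adjunction. Thus $E=L\pi^*M$ with $M=\pi_*E$, which has class $u$. The torsion of $E$ is an extension of modules $s_i$ with $i\geq0$. These have no sections, so $M$ is torsion free.

Finally, suppose $\pi^*M$ is locally projective. By adjunction over the local ring at $p$, the group $\Ext^1(M_p,N)$ vanishes for both simple modules $N$. So $M_p$ is projective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be the curve of Proposition \ref{genus}, and let $n(u)=n$, so that $\bM_n=\bM_A(u)$. By Propositions \ref{pullback} and \ref{wall}(1), it is empty if $n<0$. Proposition \ref{blowformula}, with $j=-1$ and $\ell=0$, gives
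\[\sum_n[\bM_n]q^n=\Xi(q)\prod_{i\geq1}(1-\LL^iq^{2i}).\]
Since $\zeta_{\P^1}(t)=1/((1-t)(1-\LL t))$, this is part (2).

Let $n\geq0$. The modules $M$ with $\pi^*M$ torsion free form an open subset of $\bM_n$, and $\pi^*$ maps it injectively to $\bM_B(v)$. By Proposition \ref{blowformula}, the complements of this subset and of its image both have dimension less than $n$.

The scheme $\bM_n$ is smooth of pure dimension $n$, and $\bM_B(v)$ is birational to $\Sym^nC$ by Theorem \ref{ruled}. So $\bM_n$ is nonempty, irreducible and birational to $\Sym^nC$. Its general point is a line bundle, by Theorem \ref{ruled} and Proposition \ref{pullback}.
\end{proof}

\begin{Cor}\label{cor}
$\bM_0$ is a point, $\bM_1=\bPic_1A\simeq C$ and $\bM_2\simeq\Jac C$. For $n\geq2$, the variety $\bM_n$ is birational to $\Jac C\times\P^{n-2}$. The series $\sum h^{a,b}(\bM_n)(-x)^a(-y)^bq^n$ is obtained from Theorem \ref{main}(2) by substituting
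\[\LL=xy,\qquad\zeta_C(t)=\frac{(1-xt)^2(1-yt)^2}{(1-t)(1-xyt)}.\]
In particular,
\[\sum_{n\geq0}\chi_{\rm top}(\bM_n)q^n=\frac{\sum_{i\in\Z}(-1)^iq^{i^2}}{\prod_{i\geq1}(1-q^{4i})^4}.\]
\end{Cor}
\begin{proof}
The Hodge--Deligne polynomial extends to a homomorphism $\mathcal R\to\mathbb Q(x,y)$, and the $\bM_n$ are smooth and projective. This gives the Hodge numbers. Setting $x=y=1$ and using Gauss's identity $\prod(1-q^{2i-1})^2(1-q^{2i})=\sum(-1)^iq^{i^2}$ gives the Euler numbers.

For $n\leq1$ every torsion free module is a line bundle, since otherwise its reflexive hull would have $n<0$. The birational statements follow from Theorem \ref{main}(1). Finally, $\bM_2$ is an iterated blow-up of $\Jac C$ with Euler number zero, so it is $\Jac C$.
\end{proof}

For example, $\bM_4$ has Betti numbers $1,4,8,12,20,12,8,4,1$.

\section{The Hilbert Scheme of $A$}\label{hilbsec}

In this section $A$ is Lerner's order. We first compute the sections of a general module. The induction by point modifications is in the spirit of \cite{GH}.

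\begin{Lemma}\label{BN}
Let $u$ be a rank one class with $\delta(u)=\frac d2h$, where $d\geq0$ and $n(u)\geq0$. A general $N\in\bM_A(u)$ has $h^0(N)=\max(\chi(N),0)$.
\end{Lemma}
\begin{proof}
We have $H^2(N)=\Hom(N,\omega A)^*=0$, so $h^0(N)\geq\max(\chi(N),0)$. Since $\bM_A(u)$ is irreducible, it suffices to find one example. We fix $d$ and use induction on $n=n(u)$.

For $n=0$ and $d=2i$, or $n=1$ and $d=2i+1$, take respectively
\begin{align*}
A\otimes_Y\OO_Y(i,i)&=\OO_Y(i,i)\oplus\OO_Y(i-1,i-1),\\
A\otimes_Y\OO_Y(i,i+1)&=\OO_Y(i,i+1)\oplus\OO_Y(i,i-1).
\end{align*}
These have $H^1=0$ and are generated over $A$ by global sections. The kernels of their surjections onto a one dimensional module settle $n=2$ and $n=3$.

To pass from $n$ to $n+4$, let $N$ be a line bundle satisfying the lemma and let $z\in Z$ be general. Identify the fibre of $N$ at $z$ with $M_2(k)$. Evaluation at a general vector $\phi\in k^2$ gives a surjection $N\to k^2$, whose kernel has invariants $n+4$ and $\chi(N)-2$. It suffices to show that $H^0(N)\to k^2$ has rank $\min(h^0(N),2)$. This is clear if $h^0(N)\leq1$, so assume $h^0(N)\geq2$.

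Suppose all sections lie in a rank one $\OO_Z$-subsheaf. Its saturation is $\OO_Z(b)$ with $b\geq1$, so $A(b)\subset N$. This is impossible, because $h^0(A(b))>h^0(\OO_Z(b))=h^0(N)$.

So there are sections $f_1,f_2$ that are independent over $k(Z)$. As $k(A)$ is a division algebra and $z$ is general, the matrix $f_1(z)$ is invertible and $f_1(z)^{-1}f_2(z)$ is not scalar. Hence $f_1(z)\phi$ and $f_2(z)\phi$ are independent for general $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilb}]
The left ideals parameterised by $\Hilb_{d,n}A$ have the class $u$ with $\delta(u)=-\frac d2h$ and $n(u)=n$. Since $\chi(A)=1$ and $K=-h$, Lemma \ref{RR} gives $4\epsilon(u)=(d^2-n)/2$ and
\[\chi(u,A)=1+\tfrac12\bigl(d(d+2)-n\bigr).\]
The map $\Hilb_{d,n}A\to\bM_A(u)$ is proper. Its fibre over $M$ is $\P(\Hom(M,A))$, because every nonzero map $M\to A$ is injective.

For a line bundle $M$, regard $N=\mathcal Hom_A(M,A)$ as a left module through the standard involution of $A$. Comparing $\chi(N(i))=\chi(M,A(i))$ with Lemma \ref{RR}, we find $\delta(N)=\frac d2h$ and $n(N)=n$. This duality is an involution and works in families, so it identifies the two Picard schemes. By Lemma \ref{BN}, a general $M$ therefore satisfies
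\[\hom(M,A)=\max(\chi(u,A),0),\qquad\Ext^2(M,A)=0.\]

If $n>d(d+2)$, then $\chi(u,A)\leq0$ by parity, and the general fibre is empty. If $n\leq d(d+2)$, then $\Ext^1(M,A)=0$ on a dense open set. There the universal family makes the spaces $\Hom(M,A)$ into a vector bundle of rank $\chi(u,A)$, and the Hilbert scheme is its projectivisation. Surjectivity follows from properness.
\end{proof}

Thus for $n\leq d(d+2)$, exactly one irreducible component of $\Hilb_{d,n}A$ dominates the Picard scheme. It is birational to $\Sym^nC\times\P^{(d(d+2)-n)/2}$.

\end{document}
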